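\documentclass[11pt]{article}
\usepackage{amsmath, amssymb, amsthm, times}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Sph}{{\mathbb S}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cW}{{\mathcal W}}
\newcommand{\iu}{{\mathrm i}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\dom}{\operatorname{dom}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\title{A short proof of the transition point formulas\\ for the Kuramoto model on graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kuramoto's formula gives the coupling strength at which a large population of globally
coupled phase oscillators begins to synchronize. Chiba and Medvedev found its counterpart for
convergent graph sequences: the incoherent state is spectrally stable exactly on a closed
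interval of coupling strengths, whose endpoints are determined by the extreme eigenvalues of
the graph limit. We give a short self-contained proof of their theorem. It covers both signs
of the coupling and both endpoints, and it classifies every point of the spectrum. Spectral
perturbation theory, boundary values of Cauchy or Poisson integrals, and complex analysis are
not used. As a complement, we show that in the interior of the interval the linearized flow
is bounded uniformly in time, with an explicit constant.
\end{abstract}

\section{Introduction}

Oscillators with different intrinsic frequencies drift apart when they interact weakly, and
develop a common rhythm when the interaction is strong enough. The standard setting for the
study of this transition is the Kuramoto model (KM) \cite{Kur75, Str00}. For all-to-all
coupling and an even unimodal frequency density $g$, Kuramoto predicted that coherence sets
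in at the coupling strength $2/(\pi g(0))$. Strogatz and Mirollo recognized this value as the
point where the uniform distribution of phases, called the incoherent state, becomes linearly
unstable \cite{StrMir91}. The nonlinear theory was developed later (see
\cite{Chi15, Die16} and the survey \cite{DieFer18}).

On a graph with symmetric weights $W_{nij}$, the KM reads
\begin{equation}\label{KM}
\dot\theta_i=\omega_i+\frac{K}{n}\sum_{j=1}^n W_{nij}\sin(\theta_j-\theta_i),
\qquad i=1,\dots,n.
\end{equation}
The phases $\theta_i$ lie in $\Sph=\R/2\pi\mathbb Z$, the frequencies $\omega_i$ are
independent samples from $g$, and $K\in\R$. Chiba and Medvedev \cite{ChiMed19} studied
\eqref{KM} on graph sequences converging to a graphon $W$, a real symmetric function on
$I^2$, $I=[0,1]$. Let $\zeta_{max}$ be the largest positive and $\zeta_{min}$ the smallest
negative eigenvalue of
\begin{equation}\label{def-W}
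\cW u=\int_I W(\cdot,y)u(y)\,dy,\qquad u\in L^2(I),
\end{equation}
and put
\begin{equation}\label{Kc}
K_c^+=\frac{2}{\pi g(0)\zeta_{max}},\qquad K_c^-=\frac{2}{\pi g(0)\zeta_{min}}.
\end{equation}
We set $K_c^+=\infty$ if $\cW$ has no positive eigenvalue, and $K_c^-=-\infty$ if it has no
negative one. The main result of Chiba and Medvedev \cite[Theorem~3.4]{ChiMed19} concerns
the operator $T$ that governs small perturbations of the incoherent state. It says that for
$K\in[K_c^-,K_c^+]$ this operator has only continuous spectrum on the imaginary axis and,
possibly, negative eigenvalues, whereas for every other $K$ it has a positive eigenvalue.
Our aim is to prove this theorem with as little machinery as possible.

The proof in \cite{ChiMed19} follows the all-to-all case \cite[Section~3]{Chi15}. The
continuous and residual spectra are obtained from perturbation theory. The eigenvalues are
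then characterized as complex roots of a dispersion relation, which is analyzed by a
reflection argument, Poisson's formula for the half-plane, and an argument on collisions of
roots of a holomorphic function. The other common route to thresholds of this kind is the
Penrose method, based on the Sokhotski--Plemelj formula and the argument principle (see
\cite{Die16, DieFer18} and, for a second order model on graphs, \cite{ChiMed22}).

We work instead with the fact that $T=\iu\omega+B$, where $B$ is compact, real, and
self-adjoint. Three simplifications result.
\begin{enumerate}
\item One identity, $\operatorname{Im}(Bv,v)=0$, shows that all eigenvalues are real. It is
valid on the continuous spectrum too, where the dispersion relation is singular, so the
imaginary axis requires no separate argument.
\item What is left of the dispersion relation is a real function on $(0,\infty)$, and only
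its range matters. After a rescaling, the range is seen to be $(0,\pi g(0))$. This gives
stability and instability together, for both signs of $K$ and including the endpoints. No
roots have to be counted or followed.
\item The eigenvalues being known first, the rest of the spectrum is classified in a few
lines, without perturbation theory.
\end{enumerate}

The proof is a simplification of the classical one and retains two of its ideas. The form of
the eigenfunctions is that of \cite{StrMir91, ChiMed19}. The comparison of $g(\beta-s)$ with
$g(\beta+s)$ in Lemma~\ref{lem.real} is the reflection argument used in
\cite{Chi15, ChiMed19} to show that the roots are real, a fact due to Mirollo and Strogatz
\cite{MirStr90}. For $W\equiv1$, the absence of imaginary eigenvalues is contained in
\cite[Proposition~3.2]{Chi15}. Our rescaling is the usual one for an approximate identity,
and the conjugation in Lemma~\ref{lem.rest} is a standard device for complex symmetric
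operators (cf.~\cite{GPP14}). No result of these papers is used below.

Section~\ref{sec.MF} recalls the mean field equation. In Section~\ref{sec.stability}, we
linearize it and prove the theorem; the entire proof is in \S\ref{sec.spectral}.
Section~\ref{sec.energy} contains a complementary bound on the linearized flow, which the
proof does not need. Section~\ref{sec.discuss} comments on the role of the hypotheses.

\section{The mean field limit}\label{sec.MF}

The following assumptions are in force throughout.
\begin{description}
\item[(W)] $W\in L^2(I^2)$ is real and symmetric.
\item[(g)] $g$ is a continuous even probability density, nonincreasing on $[0,\infty)$.
\end{description}
They include the setting of \cite{ChiMed19}, where $W$ is Lipschitz. Note that
$g(0)=\max g>0$. The density may have flat pieces, compact support, or infinite moments.

The mean field equation for \eqref{KM} describes the density $\rho(t,\cdot,\omega,x)$ of the
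phases of the oscillators with frequency $\omega$ located at $x\in I$:
\begin{equation}\label{MF}
\begin{split}
&\partial_t\rho+\partial_\theta(V_\rho\,\rho)=0,\\
&V_\rho=\omega+K\int_I\int_\R\int_\Sph W(x,y)\sin(\phi-\theta)\rho(t,\phi,\eta,y)
g(\eta)\,d\phi\, d\eta\, dy .
\end{split}
\end{equation}
The convergence of \eqref{KM} to \eqref{MF} is a separate result
\cite[Theorem~2.2]{ChiMed19}. It motivates the stability problem, and is neither used nor
reproved here. The incoherent state is the steady solution $\rho\equiv(2\pi)^{-1}$.

\section{Linear stability}\label{sec.stability}

\subsection{Linearization}

Write $\rho=(2\pi)^{-1}+Z$, where $Z$ is real and has zero mean in $\theta$. Discarding the
quadratic term in \eqref{MF}, we get
$$
\partial_t Z+\omega\,\partial_\theta Z=\frac{K}{2\pi}\int_I\int_\R\int_\Sph
W(x,y)\cos(\phi-\theta)Z(t,\phi,\eta,y)g(\eta)\,d\phi\, d\eta\, dy .
$$
The right-hand side contains only the harmonics $e^{\pm\iu\theta}$. Hence the Fourier
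coefficients $\hat Z_k=(2\pi)^{-1}\int_\Sph Ze^{\iu k\theta}d\theta$ with $k\ge2$ satisfy
$\partial_t\hat Z_k=\iu k\omega\hat Z_k$ and keep their moduli. The first coefficient
satisfies $\partial_t\hat Z_1=T\hat Z_1$, where
\begin{equation}\label{def-T}
Tf=\iu\omega f+Bf,\qquad Bf=A\langle f\rangle,\qquad A=\frac K2\,\cW,\qquad
\langle f\rangle=\int_\R f(\omega,\cdot)g(\omega)\,d\omega .
\end{equation}
This is the operator of \cite{ChiMed19}. It acts in the complex Hilbert space
$\cH=L^2(\R\times I,\,g\,d\omega\, dx)$ with the domain $\dom T=\{f\in\cH:\ \omega f\in\cH\}$.

We regard $L^2(I)$ as the subspace of $\cH$ formed by the functions independent of $\omega$.
Then $f\mapsto\langle f\rangle$ is the orthogonal projection onto it. By (W), the operator
$A$ is compact and self-adjoint and commutes with complex conjugation, and so the same is
true of $B$. In particular, $T$ is closed, and $T^*=-\iu\omega+B$ on the same domain.
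In terms of $A$, the definition \eqref{Kc} says that
\begin{equation}\label{criterion}
K\notin[K_c^-,K_c^+]\quad\Longleftrightarrow\quad
A\ \text{has an eigenvalue greater than}\ \frac1{\pi g(0)} .
\end{equation}

Recall that $\lambda$ is in the continuous spectrum of $T$ if $\lambda-T$ is injective and
has dense range and unbounded inverse. We will use the Fredholm alternative in the following
form: if $C$ is a compact operator on a Hilbert space and $1-C$ is injective, then $1-C$ is
onto and has a bounded inverse \cite[Section~VI.5]{ReeSim80}.

\subsection{Spectral analysis}\label{sec.spectral}

The equation $Tv=\lambda v$ means that $(\lambda-\iu\omega)v=Bv$, and $u=Bv$ depends on $x$
only. Thus, wherever $\lambda$ lies in the complex plane, an eigenfunction has the form
\begin{equation}\label{shape}
v(\omega,x)=\frac{u(x)}{\lambda-\iu\omega}\quad\text{a.e.},\qquad 0\neq u\in L^2(I).
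\end{equation}

\begin{lem}\label{lem.real}
Every eigenvalue of $T$ is real and nonzero.
\end{lem}

\begin{proof}
Let $v$ be an eigenfunction for $\lambda=\alpha+\iu\beta$, normalized so that $\|u\|=1$ in
\eqref{shape}. The number $((\lambda-\iu\omega)v,v)=(Bv,v)$ is real. Its imaginary part is
\begin{equation}\label{identity}
0=\int_\R\frac{(\beta-\omega)\,g(\omega)}{\alpha^2+(\beta-\omega)^2}\,d\omega
=\int_0^\infty\frac{s}{\alpha^2+s^2}\,\bigl[g(\beta-s)-g(\beta+s)\bigr]\,ds .
\end{equation}
The integrals converge absolutely, even if $\alpha=0$, because $v,\omega v\in\cH$. By (g),
the bracket is continuous, nonnegative if $\beta\ge0$, and nonpositive if $\beta\le 0$.
Therefore it vanishes identically. So $g$ is symmetric about both $\beta$ and $0$, and hence
invariant under the shift by $2\beta$. For a probability density this forces $\beta=0$.
Finally, $\lambda\ne0$, because $g(0)>0$ implies $u(x)/\omega\notin\cH$.
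\end{proof}

\begin{lem}\label{lem.threshold}
$T$ has a positive eigenvalue if and only if $K\notin[K_c^-,K_c^+]$.
\end{lem}

\begin{proof}
Let $\lambda>0$. Using the evenness of $g$ and substituting $\omega=\lambda s$, we find
\begin{equation}\label{def-D}
D(\lambda):=\Bigl\langle\frac1{\lambda-\iu\omega}\Bigr\rangle
=\int_\R\frac{\lambda\, g(\omega)}{\lambda^2+\omega^2}\,d\omega
=\int_\R\frac{g(\lambda s)}{1+s^2}\,ds .
\end{equation}
Since $g$ is continuous and nonconstant and $0\le g\le g(0)$, the last integral lies strictly
between $0$ and $\pi g(0)$. By dominated convergence, it is continuous in $\lambda$ and tends
to $\pi g(0)$ as $\lambda\to0$ and to $0$ as $\lambda\to\infty$. So $D$ maps $(0,\infty)$
onto $(0,\pi g(0))$.

Every function of the form \eqref{shape} with $\lambda>0$ belongs to $\dom T$ and satisfies
$$
(\lambda-T)v=u-D(\lambda)Au .
$$
Thus $\lambda$ is an eigenvalue of $T$ exactly when $1/D(\lambda)$ is an eigenvalue of $A$.
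The values of $1/D$ fill the interval $(1/(\pi g(0)),\infty)$, and \eqref{criterion}
completes the proof.
\end{proof}

\begin{lem}\label{lem.rest}
The continuous spectrum of $T$ is $\iu\supp g$. Every other point of the spectrum is an
eigenvalue.
\end{lem}

\begin{proof}
Suppose that $\lambda\notin\iu\supp g$ is not an eigenvalue. The operator $R$ of
multiplication by $(\lambda-\iu\omega)^{-1}$ is bounded and maps $\cH$ bijectively onto
$\dom T$. Then $(\lambda-T)R=1-BR$ is injective and $BR$ is compact. By the Fredholm
alternative, $\lambda-T$ has the bounded inverse $R(1-BR)^{-1}$.

Now let $\lambda=\iu\beta$ with $\beta\in\supp g$. By Lemma~\ref{lem.real}, $\lambda-T$ is
injective. Its range is dense: if $w$ is orthogonal to it, then
$-\iu\omega w+Bw=\bar\lambda w$, and conjugation gives $T\bar w=\lambda\bar w$, so $w=0$.
For $\epsilon>0$, the functions in $\cH$ that depend only on $\omega$ and vanish for
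$|\omega-\beta|>\epsilon$ form an infinite-dimensional space. It therefore contains
$f\neq0$ with $\langle f\rangle=0$. Then $Bf=0$ and
$\|(\lambda-T)f\|\le\epsilon\|f\|$, so the inverse of $\lambda-T$ is unbounded.
\end{proof}

Together, Lemmas~\ref{lem.real}--\ref{lem.rest} prove the theorem of Chiba and Medvedev.

\begin{thm}[cf.~{\cite[Theorem~3.4]{ChiMed19}}]\label{thm.main}
Assume {\rm (W)} and {\rm (g)}. For every $K\in\R$, the spectrum of $T$ is the union of the
continuous spectrum $\iu\supp g$ and a possibly empty set of real nonzero eigenvalues.
If $K\in[K_c^-,K_c^+]$, then all these eigenvalues are negative. If
$K\notin[K_c^-,K_c^+]$, then at least one of them is positive.
\end{thm}

\begin{rem}\label{rem.branches}
The description of the eigenvalue branches in \cite[Lemma~3.3]{ChiMed19} was not needed, but
it can also be read off \eqref{def-D}. If $0<\lambda_1<\lambda_2$, then
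$g(\lambda_1s)\ge g(\lambda_2s)$ for all $s$. These two continuous functions are distinct,
since their integrals are $1/\lambda_1$ and $1/\lambda_2$. Thus $D$ is strictly decreasing.
For $\lambda<0$, the argument of Lemma~\ref{lem.threshold} applies with
$\langle(\lambda-\iu\omega)^{-1}\rangle=-D(|\lambda|)$. Hence the eigenvalues of $T$ are
exactly the numbers
$$
\operatorname{sgn}(K\zeta)\,D^{-1}\Bigl(\frac{2}{|K\zeta|}\Bigr),
$$
where $\zeta$ runs over the finitely many eigenvalues of $\cW$ with $\pi g(0)|K\zeta|>2$.
On each branch, the modulus increases from $0$ to $\infty$ as $|K|$ increases from
$2/(\pi g(0)|\zeta|)$ to $\infty$.
\end{rem}

\section{An energy estimate}\label{sec.energy}

In Theorem~\ref{thm.main}, as in \cite{ChiMed19}, stability refers to the location of the
spectrum. Since $T$ is in general not normal, this alone does not imply that perturbations
remain bounded. We now show that they do, except possibly at the transition points.

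Being a bounded perturbation of a skew-adjoint operator, $T$ generates a strongly continuous
group $e^{tT}$. Put $q=K/K_c^+$ if $K\ge0$ and $q=K/K_c^-$ if $K<0$, with $q=0$ when the
denominator is infinite. Then $\pi g(0)A\le q$ in the sense of quadratic forms.

\begin{thm}\label{thm.energy}
If $K_c^-<K<K_c^+$, so that $0\le q<1$, then
$$
\|e^{tT}\|\le\frac{1+q}{1-q}\qquad\text{for all }t\ge0 .
$$
\end{thm}

\begin{proof}
By density, it is enough to consider $f(t)=e^{tT}f_0$ with $f_0\in\dom T$. Then
\begin{equation}\label{energy}
\|f(t)\|^2-\|f_0\|^2=2\int_0^t(Bf(s),f(s))\,ds .
\end{equation}
Let $\Pi$ be the orthogonal projection onto the closed span of the eigenfunctions of $A$ with
positive eigenvalues. Acting in the variable $x$, it defines an orthogonal projection in
$\cH$. This projection commutes with $e^{\iu\omega t}$ and $B$, and hence with $e^{tT}$. We
may therefore treat its kernel and its range separately. On the kernel, $B\le0$, and
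\eqref{energy} gives $\|f(t)\|\le\|f_0\|$.

On the range, $0\le\pi g(0)B\le q$, so $\pi g(0)\|Bf\|^2\le q\,(Bf,f)$. By Duhamel's formula,
$$
e^{-\iu\omega t}f(t)-f_0=\int_0^te^{-\iu\omega s}Bf(s)\,ds .
$$
Since $Bf(s)$ does not depend on $\omega$, the right-hand side is a Fourier transform in $s$.
The triangle inequality, the bound $g\le g(0)$, Plancherel's theorem, and \eqref{energy} yield
$$
\bigl(\|f(t)\|-\|f_0\|\bigr)^2\le2\pi g(0)\int_0^t\|Bf(s)\|^2\,ds
\le q\,\bigl(\|f(t)\|^2-\|f_0\|^2\bigr).
$$
If $\|f(t)\|\le\|f_0\|$, there is nothing to prove. Otherwise, we divide by
$\|f(t)\|-\|f_0\|$ and obtain $(1-q)\|f(t)\|\le(1+q)\|f_0\|$.
\end{proof}

\begin{rem}
The Plancherel step is the basic smoothing estimate of Kato \cite{Kat66}. For $W\equiv1$,
\eqref{energy} is the linear version of an identity in \cite{Die16}. That paper also uses a
weighted energy to control the order parameter of the nonlinear equation for
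$0\le K<2/\|\hat g\|_{L^1(0,\infty)}$, where
$\hat g(t)=\langle e^{\iu\omega t}\rangle$.
\end{rem}

\begin{ex}
Theorem~\ref{thm.energy} does not extend to the transition points. Take the limit
$W\equiv p\in(0,1)$ of Erd\H{o}s--R\'enyi graphs and $g(\omega)=\pi^{-1}(1+\omega^2)^{-1}$.
Then $\hat g(t)=e^{-|t|}$ and $K_c^+=2/p$. At $K=K_c^+$, the function
$$
f(t)=e^{\iu\omega t}+\int_0^te^{\iu\omega(t-s)}\,ds,\qquad t\ge0,
$$
satisfies $Bf(t)=\langle f(t)\rangle=1$. By Duhamel's formula, $f(t)=e^{tT}1$. The identity
\eqref{energy} extends to all $f_0\in\cH$ by continuity, and it gives $\|f(t)\|^2=1+2t$.
\end{ex}

\section{Discussion}\label{sec.discuss}

The proof shows what each hypothesis is for. The symmetry of the network makes $B$
self-adjoint. By \eqref{identity}, this means that the imaginary part of an eigenvalue equals
the mean frequency with respect to the weight $|v|^2g$. The factor $|v|^2$ is symmetric about
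that frequency, while an even unimodal $g$ pulls the mean toward the origin, so the only
possible value is zero. The constant $\pi g(0)$ in the transition point formulas is the
supremum of \eqref{def-D}. It is not attained, which is why the interval of spectral
stability is closed. Compactness of $\cW$ ensures that the eigenvalues account for all of the
spectrum outside $\iu\supp g$.

Both theorems are statements about the linearized equation. Decay of the order parameter and
the bifurcations at $K_c^\pm$ require more regularity of $g$ and other methods, for which we
refer to \cite{Chi15, Die16, ChiMed19b}.

\end{document}
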